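\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\sP}{\mathsf P}
\newcommand{\sN}{\mathsf N}
\newcommand{\sM}{\mathsf M}
\newcommand{\f}[1]{\underline{#1}}
\DeclareMathOperator{\lcm}{lcm}

\title{Exact Thresholds of Universality\\ in Symmetric Conjunctive Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a symmetric signed conjunctive network, each node of an undirected graph computes the conjunction of the states of its neighbors, some edges carrying a negation. R\'ios-Wilson and Theyssier showed that the more the signs are constrained, the more general the update schemes needed for intrinsic universality. We determine exactly how much asynchronism is needed. With free signs, two blocks suffice. If each node must have a positive edge, universality begins at local clocks of length $8$, and at period $6$ for periodic schemes that update every node. These results belong to a complete classification of the families defined by local constraints on signs and on self-dependence, for all values of the parameters of the schemes. One of these Boolean families is strongly universal under periodic schemes and is not universal under local clocks of any length, which answers a question of R\'ios-Wilson and Theyssier.
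\end{abstract}

\section{Introduction}

The behavior of an automata network depends both on its local rules and on the times at which they are applied. Symmetric threshold networks are the classical example. Updated in parallel, they quickly reach a cycle of length at most two \cite{GO,GFP}. Updated by blocks, they can have super-polynomial cycles \cite{GM} and a PSPACE-complete prediction problem \cite{GMST}. Structural conditions that exclude such cycles on signed graphs are given in \cite{GMRS}.

R\'ios-Wilson and Theyssier \cite{RT21,RT24} studied this phenomenon through \emph{strong universality}, the ability of a family to simulate all bounded-degree networks with linear overhead. Their main result concerns symmetric signed conjunctive networks. With free signs, these are strongly universal under block sequential schemes. If each node has a positive edge, their periods are bounded under block sequential schemes, but they are strongly universal under local clocks. If all edges are positive, they are never universal, although periodic schemes give them super-polynomial cycles. The constructions in \cite{RT21} use three blocks\footnote{One corollary in \cite{RT21} carries the superscript $2$, but its wording and the gadgets on which it rests have three blocks.} and clocks of length up to $18$. That paper does not determine the least sufficient values. It also asks for a family of concrete symmetric automata networks (CSAN) that is universal under periodic schemes but not under local clocks. We settle both points.

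\paragraph{Detailed framework}
We use the notions of simulation and the update modes of \cite{RT21}, with two additions.
\begin{itemize}
\item A node may include its own state, or the negation of it, in its conjunction. In the second case we call it \emph{refractory}.
\item The periodic schemes of \cite{RT21} allow nodes that are never updated. We treat these schemes, and separately the \emph{fair} ones, in which every node is updated.
\end{itemize}

\paragraph{Our contributions}
\begin{itemize}
\item Theorem~\ref{thm:main} gives the exact threshold of universality of every CSAN family built from these rules, in every mode. It also describes the periods below the threshold. The table shows four of the families; the first three are those of \cite{RT21}.
\begin{center}\small
\begin{tabular}{l|c|c|c}
family & $b$ blocks & clock length $c$ & fair, period $p$\\ \hline
all positive & BPA & BPA & BPA if $p\le2$, SPA if $p\ge3$\\ \hline
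locally positive & BPA & BPA if $c\le7$ & BPA if $p\le2$, SPA if $3\le p\le5$\\
 & & SU if $c\ge8$ & SU if $p\ge6$\\ \hline
free & SU iff $b\ge2$ & SU iff $c\ge2$ & SU iff $p\ge2$\\ \hline
locally positive, refractory & BPA & BPA & BPA if $p\le6$, SU if $p\ge7$
\end{tabular}
\end{center}
Here SU stands for strongly universal, SPA for super-polynomial attractors without universality, and BPA for attractors of bounded period. In the BPA cases we also bound the transients, so that prediction takes polynomial time.
\item The last row separates periodic schemes from local clocks (Corollary~\ref{cor:sep}).
\item Min-max networks and majority networks are strongly universal with two blocks (Corollary~\ref{cor:maj}). This determines the least number of blocks for which majority prediction is PSPACE-complete (unless P${}={}$PSPACE), one of the values asked for in \cite{GMST}.
\end{itemize}
Several ingredients come from earlier work. Oscillating subnetworks are used to orient signals in \cite{GMST,RT21}. From \cite{RT21} we also take the pendant positive neighbors that are updated only when they read a $1$, the period-three wire, and the use of the fact that a positive edge with two zeros never changes again. The lower bounds on the thresholds come from comparing an orbit with a time shift of itself and tracing a disagreement backwards.

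\paragraph{Organization of the paper}
Sections~\ref{sec:fam}--\ref{sec:sim} contain the definitions. Section~\ref{sec:gad} gives the constructions. Section~\ref{sec:main} states the classification and proves that the constructions are optimal. Section~\ref{sec:persp} lists what remains open.

\section{Automata networks and families}\label{sec:fam}

An \emph{automata network} is a map $F:Q^V\to Q^V$, with $Q$ and $V$ finite. The graphs of our conjunctive networks are simple, undirected and without isolated nodes. They need not be connected. All intervals are intervals of integers.

\begin{definition}
A \emph{conjunctive network} is a graph with a sign on each edge and one of three rules at each node. Let $q\in\{0,1\}$ be the state of the node and $X$ the set of states of its neighbors, negated along negative edges. The rules are
\[
\lambda_\circ(q,X)=\min X,\qquad \lambda_\oplus(q,X)=q\min X,\qquad \lambda_\ominus(q,X)=(1-q)\min X .
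\]
We call them \emph{plain}, \emph{absorbing} and \emph{refractory}, respectively.
\end{definition}

We count an absorbing node among its own positive neighbors, and a refractory node among its own negative neighbors. The local map $f_v$ of a node $v$ then returns $1$ exactly when all positive neighbors of $v$ are $1$ and all negative neighbors of $v$ are $0$.

The \emph{pattern} of a node is $\sP$ if its incident edges are all positive, $\sN$ if they are all negative, and $\sM$ if both signs occur. Its \emph{type} is the pair formed by its rule and its pattern. For a subset $\C$ of the nine types, let $\F_\C$ be the family of networks all of whose nodes have their type in $\C$. These are exactly the CSAN families, in the sense of \cite{RT21}, that use the three rules.

\begin{definition}
The \emph{level} of $\C$ is the first item of this list that applies.
\begin{enumerate}
\item[I.] $\C$ contains $(\circ,\sN)$ or $(\ominus,\sN)$.
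\item[II.] $\C$ contains $(\circ,\sM)$.
\item[III.] $\C$ contains $(\ominus,\sM)$ and at least one of $(\circ,\sP)$, $(\oplus,\sP)$, $(\oplus,\sM)$.
\item[IV.] $\C$ contains $(\ominus,\sM)$.
\item[V.] None of the above holds.
\end{enumerate}
\end{definition}

The free, locally positive and all positive families of \cite{RT21} have only plain nodes, with patterns in $\{\sP,\sN,\sM\}$, $\{\sP,\sM\}$ and $\{\sP\}$. Their levels are I, II and V. A signed loop at a plain node acts like the rule $\oplus$ or $\ominus$, so allowing loops in these three families would not change their levels.

\section{Update schemes}\label{sec:upd}

An update scheme of period $p$ gives each node $v$ a set $S_v\subseteq\Z$ with $S_v+p=S_v$. An orbit $(x(t))_{t\ge0}$ satisfies
\[
x_v(t)=\begin{cases} f_v(x(t-1))&\text{if }t\in S_v,\\ x_v(t-1)&\text{otherwise.}\end{cases}
\]
We say that $v$ \emph{fires} at the times of $S_v$, and that $v$ is \emph{idle} if $S_v=\emptyset$. If $s<s'$ are consecutive firing times of $v$, then $[s,s'-1]$ is a \emph{slot} of $v$, with \emph{start} $s$. A slot has length at most $p$, and $v$ is constant on it. We consider four modes, each with one parameter.
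\begin{itemize}
\item \emph{Local clocks of length $c$}: $S_v=\delta_v+\tau_v\Z$ with $1\le\tau_v\le c$. We put $p=\lcm(1,\dots,c)$.
\item \emph{Block sequential with $b$ blocks}: $S_v=\delta_v+b\Z$. Blocks may be empty. We put $p=b$.
\item \emph{Periodic with period $p$}: no further condition.
\item \emph{Fair with period $p$}: no node is idle.
\end{itemize}

As in \cite{RT21}, a mode and a value of its parameter turn $\F_\C$ into a family of ordinary automata networks, its \emph{extension}. Each node stores a description of $S_v$ and a counter in extra components of its state. For the fair mode, we remove the empty set from the alphabet of the periodic extension. After at most one step, the extra components have a period dividing $p$, and the Boolean component is an orbit under a scheme of the mode. We can therefore argue on Boolean orbits.

\begin{remark}\label{rem:pad}
One can increase $b$, or the period of a fair or periodic scheme, by inserting steps at which no node fires. This does not change the map $x(0)\mapsto x(p)$. We call this operation \emph{padding}.
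\end{remark}

\section{Simulation and universality}\label{sec:sim}

We recall the definitions of \cite{RT21}. A network $G$ \emph{simulates} $F:Q^V\to Q^V$ in time $T$ if $\phi\circ F=G^T\circ\phi$ for a \emph{block embedding} $\phi$. This means that the nodes of $G$ are partitioned into sets $D_v$, $v\in V$, and that $\phi(x)|_{D_v}$ is an injective function of $x_v$.

A family is \emph{strongly universal} if, for all $Q$ and $\Delta$, it simulates every $n$-node network over $Q$ with a communication graph of degree at most $\Delta$, using $O(n)$ nodes and time $O(n)$. It is \emph{universal} if, for all $Q$ and every polynomial $P$, it simulates every network given by a circuit of size $P(n)$, with a polynomial number of nodes and in polynomial time. In both cases the simulator and the embedding must be computable in logarithmic space.

The three \emph{prediction problems} of \cite{RT21} ask whether a given node differs from its initial state at a time given in unary, at a time given in binary, or at some multiple of a gap given in unary. It is proved there that a strongly universal family is universal, that it has exponential periods and transients, and that its prediction problems are P-hard, PSPACE-hard and PSPACE-hard, respectively.

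\begin{lemma}\label{lem:nonuniv}
Suppose that, for some constants $p$ and $\kappa$, all periods of the $n$-node networks of a family divide $p\lcm(1,\dots,\kappa n)$. Then the family is not universal.
\end{lemma}
\begin{proof}
Let $F$ add $1$ modulo $2^m$ to an $m$-bit integer, and let a network $G$ of the family, with $n$ nodes, simulate $F$. The configuration $\phi(0)$ is periodic under $G$, say with period $r$. Then $\phi(F^r(0))=G^{Tr}(\phi(0))=\phi(0)$, so $2^m$ divides $r$. Hence $2^m\le p\kappa n$, and $n$ is not polynomial in $m$.
\end{proof}

\section{Gadgets and wiring}\label{sec:gad}

\subsection{Simulation by wired gadgets}

Each of our gadgets represents one NOR gate and communicates through a single node.

\begin{definition}
A \emph{gadget} of period $p$ and width $\ell$ consists of
\begin{itemize}
\item a conjunctive network with a scheme of period $p$;
\item a node, the \emph{port}, for which $[0,\ell-1]$ is a slot; its translates by $p\Z$ are the \emph{data slots};
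\item a $p$-periodic \emph{table} prescribing a state for every other slot of every node, and for every idle node.
\end{itemize}
We require that, whatever bits the data slots hold, each firing applied to the states of the previous time yields the prescribed state, and the firing of the port at time $0$ yields $1$.

Let $U\subseteq\Z/p\Z$ be the set of times at which the port is in a data slot or is prescribed the state $1$. Let $A\subseteq\Z/p\Z$ be the set of times at which it fires and is prescribed the state $1$.
\end{definition}

\begin{lemma}[Wiring]\label{lem:wire}
Let $L\ge3$, and let $\Gamma^j$, $j\in\Z/L\Z$, be gadgets of period $p$ and width $\ell$, with sets $U_j$ and $A_j$. Let $g$ satisfy $1\le g\le\ell\le p-g$ and $p\mid gL$. Suppose that for all $j$
\begin{equation}\label{eq:W}
-1\notin U_{j+1}+g,\qquad (A_j-1)\cap\bigl((U_{j-1}-g)\cup(U_{j+1}+g)\bigr)=\emptyset .
\end{equation}
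Fix $Q$ and $\Delta$. Every $n$-node network $F$ over $Q$ of degree at most $\Delta$ is simulated in time $gL$ by a network made of $O(n)$ time-shifted copies of the gadgets, joined by negative edges between ports. The construction takes logarithmic space, and the scheme does not depend on the simulated configuration.
\end{lemma}
\begin{proof}
\emph{A circuit.} Write $F(y)_v=F_v(y_{u(v,1)},\dots,y_{u(v,\Delta)})$, adding dummy arguments if necessary. We build $L$ layers of NOR gates, layer $j$ taking its inputs in layer $j-1$. A gate without inputs returns $1$. Layer $1$ is $V\times Q^\Delta$, and each other layer is a copy of $V\times Q$. The \emph{code} of $y\in Q^V$ gives the value $1$ to the pairs $(v,y_v)$ and $0$ to the other pairs.
\begin{itemize}
\item In layer $1$, the inputs of $(v,\pi)$ are the gates $(u(v,i),q)$ with $1\le i\le\Delta$ and $q\ne\pi_i$.
\item In layer $2$, the inputs of $(v,q)$ are the gates $(v,\pi)$ with $F_v(\pi)\ne q$.
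\item In the other layers, the inputs of $(v,q)$ are the gates $(v,q')$ with $q'\ne q$.
\end{itemize}
Given the code of $y$, the gate $(v,\pi)$ returns $1$ exactly when $\pi$ is the tuple of arguments of $F_v$. So layers $1$ and $2$ together turn the code of $y$ into the code of $F(y)$. The other layers copy codes.

\emph{The network.} For each gate of layer $j$, take a copy of $\Gamma^j$ delayed by $gj$ steps. This is well defined because $p\mid gL$. Join its port by negative edges to the ports of its inputs. Start from a configuration that agrees with the tables at time $0$. We claim that the orbit follows the tables, and that a data slot starting at $t\ge1$ holds the NOR of the data slots of its inputs that start at $t-g$.

This follows by induction on time. The new edges affect only the ports, and can only turn a result $1$ into $0$. When a port fires with prescribed state $1$, its new neighbors are $0$ by the second condition in \eqref{eq:W}. When it starts a data slot at $t$, its neighbors in the next layer are $0$ at $t-1$ by the first condition. At that time its inputs are in the data slots starting at $t-g$, since $g\le\ell$.

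\emph{The embedding.} Call a layer \emph{active} if one of its data slots contains time $0$. Layer $0$ is active. Layer $1$ is not, since $1\le g\le p-\ell$. Let $\phi(y)$ agree with the tables at time $0$ and carry the code of $y$ in every active layer. This is a block embedding, $D_v$ being the union of the gadgets of the gates $(v,\cdot)$.

Put $T=gL$, a multiple of $p$. Consider a data slot containing $T$. It lies in an active layer $j$ and starts at some $t>T-\ell$. Follow its inputs backwards, through the slots of layer $j-i$ starting at $t-ig$, and stop at the first start that is at most $0$. This takes at most $L$ steps, and the last slot contains time $0$, so its layer holds the code of $y$. For the unique $i\in[1,L-1]$ with $j-i\equiv1 \pmod L$, we have $t-ig>-\ell$. As layer $1$ is not active, this forces $t-ig\ge1$. The computation thus passes through layers $1$ and $2$ exactly once. Hence the configuration at time $T$ is $\phi(F(y))$.

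Each gate and each wire is determined by one local map of $F$ and the list of its arguments, so logarithmic space suffices.
\end{proof}

\subsection{The gadgets}

In the tables below, the columns are the times $0,\dots,p-1$. The port is $v$, the data bit is $d$, and firings are underlined. A table is checked by computing each underlined entry from the preceding column, cyclically.

\paragraph{Gadget $\Gamma_4$.} This is the path $v\overset{-}{\text{---}}z\overset{-}{\text{---}}z'$. Its nodes are all plain or all refractory.
\[
\begin{array}{c|cccc}
 &0&1&2&3\\ \hline
v&\f d&d&\f0&0\\
z,\ z'&\f1&1&\f0&0
\end{array}
\]
At time $3$ all nodes are $0$, and at time $1$ each node has a neighbor in state $1$. We take $\ell=2$, $g=1$, $L=4$. Then $U+g=\{1,2\}$ and $A=\emptyset$, so \eqref{eq:W} holds. In the wired network, each node fires either at the even times or at the odd times.

\paragraph{Gadget $\Gamma_6$.} This is the path $v\overset{+}{\text{---}}w\overset{+}{\text{---}}w'$, with plain nodes.
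\[
\begin{array}{c|cccccc}
 &0&1&2&3&4&5\\ \hline
v&\f d&d&\f1&\f0&0&0\\
w&1&1&\f0&\f1&1&1\\
w'&0&0&\f1&\f0&0&0
\end{array}
\]
The nodes $v$ and $w'$ copy $w$. The node $w$ reads $w'=0$ when it fires at $2$, and $v=w'=1$ when it fires at $3$. We take $\ell=g=2$, $L=3$. Then $U+g=\{2,3,4\}$, $U-g=\{4,5,0\}$ and $A-1=\{1\}$, so \eqref{eq:W} holds.

\paragraph{Gadget $\Gamma_7$.} This is the path $w\overset{+}{\text{---}}v\overset{-}{\text{---}}z\overset{+}{\text{---}}z'$, with refractory nodes.
\[
\begin{array}{c|ccccccc}
 &0&1&2&3&4&5&6\\ \hline
w&1&1&1&1&1&\f0&\f1\\
v&\f d&d&\f0&0&0&\f1&\f0\\
z&\f1&1&\f0&0&0&0&0\\
z'&\f0&0&\f1&1&1&1&1
\end{array}
\]
The firing of $v$ at $2$ gives $0$ because $z=1$. Every other underlined $0$ follows a $1$ of the same node. Before each remaining firing, the node and its negative neighbors are $0$, and its positive neighbor is $1$. We take $\ell=g=2$, $L=7$. Then $U+g=\{2,3,0\}$, $U-g=\{5,6,3\}$ and $A-1=\{4\}$, so \eqref{eq:W} holds.

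\paragraph{Gadgets $\Gamma_8$ and $\Gamma_8'$.} These use two attachments to a node $u$.
\begin{itemize}
\item An \emph{oscillator} $O(\tau,s)$ is a path $u\overset{-}{\text{---}}o\overset{+}{\text{---}}o'$ whose two new nodes fire on $s+\tau\Z$. The node $o$ is $1$ exactly on $[s,s+\tau-1]+2\tau\Z$, and $o'=1-o$. This persists provided that $u$ is $0$ on $s-1+2\tau\Z$. The oscillator forces to $0$ the firings of $u$ in $[s+1,s+\tau]+2\tau\Z$, and does not affect the others.
\item A \emph{guard} is a new node in state $1$, joined to $u$ by a positive edge. It fires on $a+1+8\Z$, where $a$ is a time at which $u$ is prescribed the state $1$. So it remains $1$.
\end{itemize}
Guards are plain or absorbing. The other nodes are all plain or all refractory. Each of the five nodes below has a guard and its own copies of the listed oscillators.
\[
\begin{array}{c|c|cccccccc|l|l}
&&0&1&2&3&4&5&6&7&\text{negative edges to}&\text{firings forced to $0$}\\ \hline
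&v&\f d&\f0&\f0&\f0&\f1&\f0&\f0&\f0& O(2,0),\ y & 1,2,5,6\text{ by }O;\ \ 3,7\text{ by }y\\
\Gamma_8&y&\f0&\f0&\f1&\f0&\f0&\f0&\f1&\f0& O(2,2),\ v,\ y' & 0,3,4,7\text{ by }O;\ \ 1,5\text{ by }y'\\
&y'&\f1&\f0&\f0&\f0&\f1&\f0&\f0&\f0& O(2,0),\ y & 1,2,5,6\text{ by }O;\ \ 3,7\text{ by }y\\ \hline
\Gamma_8'&v&\f d&\f0&\f0&\f0&\f0&\f1&\f0&\f0& O(4,0),\ z & 1,2,3,4\text{ by }O;\ \ 6,7\text{ by }z\\
&z&0&\f0&0&\f0&0&\f1&1&\f0& O(2,1),\ O(4,5),\ v & 3,7\text{ by }O(2,1);\ \ 1\text{ by }O(4,5)
\end{array}
\]
Before each firing not listed in the last column, the node and its negative neighbors are $0$. Row by row, the oscillators require the state $0$ at the times $\{3,7\}$, $\{1,5\}$, $\{3,7\}$, $\{7\}$ and $\{0,4\}$, as the table provides. All nodes follow local clocks with $\tau\in\{1,2,4,8\}$.

We take $\ell=g=1$ and $L=8$, with $\Gamma_8$ in the even layers and $\Gamma_8'$ in the odd layers. For even $j$ we have $U_{j+1}+1=\{1,6\}$, $U_{j-1}-1=\{7,4\}$ and $A_j-1=\{3\}$. For odd $j$ these sets are $\{1,5\}$, $\{7,3\}$ and $\{4\}$. So \eqref{eq:W} holds.

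\begin{proposition}\label{prop:su}
The extension of $\F_\C$ is strongly universal in each of the following cases:
\begin{enumerate}
\item level I, in any mode with parameter at least $2$;
\item levels II, III and IV, in the periodic mode with $p\ge2$;
\item level II in the fair mode with $p\ge6$, and levels III and IV in the fair mode with $p\ge7$;
\item levels II and III, under local clocks with $c\ge8$.
\end{enumerate}
\end{proposition}
\begin{proof}
By padding, it suffices to treat the least value of each parameter. By Lemma~\ref{lem:wire}, it remains to give all nodes a type in $\C$. In case 1, use $\Gamma_4$, whose nodes have pattern $\sN$. Its two-block scheme belongs to all four modes with parameter $2$.

For the other cases, let a \emph{zero pair} at a node $u$ be two new nodes in state $0$, with the rule of $u$, joined to each other by a positive edge and to $u$ by negative edges. They fire at every step, stay $0$, and have no effect on $u$. They have pattern $\sM$, and so does $u$ if it has a positive edge.

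In case 2, take $\Gamma_4$ with plain nodes at level II and refractory nodes otherwise. Give each node an idle positive neighbor in state $1$ with the same rule, and then attach a zero pair to every node. In case 3, attach a zero pair to every node of $\Gamma_6$ or $\Gamma_7$. In case 4, use $\Gamma_8$ and $\Gamma_8'$. At level II, all their nodes are plain and receive a zero pair. At level III, the nodes other than the guards are refractory and receive a zero pair. The guards take whichever of the types $(\circ,\sP)$, $(\oplus,\sP)$, $(\oplus,\sM)$ is available, with a zero pair in the last case.
\end{proof}

\section{Effect of asynchronism: the exact thresholds}\label{sec:main}

Call an extension \emph{tame} if every orbit of its $n$-node networks has a transient of length $O(n^2)$ and a period dividing $2p$. Its three prediction problems are then solvable in polynomial time, by computing the whole orbit.

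\begin{theorem}\label{thm:main}
Fix a set $\C$ of types, a mode, and a value of its parameter. Define the threshold by the following table.
\[
\begin{array}{c|c|c|c|c}
\text{level of }\C&\text{block sequential}&\text{local clocks}&\text{fair}&\text{periodic}\\ \hline
\mathrm{I}&2&2&2&2\\
\mathrm{II}&\infty&8&6&2\\
\mathrm{III}&\infty&8&7&2\\
\mathrm{IV}&\infty&\infty&7&2\\
\mathrm{V}&\infty&\infty&\infty&\infty
\end{array}
\]
If the parameter is at least the threshold, the extension of $\F_\C$ is strongly universal. Otherwise it is not universal, and:
\begin{enumerate}
\item if the mode is fair or periodic, $p\ge3$, and $\C$ contains $(\circ,\sP)$ or $(\circ,\sM)$, then it has super-polynomial periods, all of which divide $p\lcm(1,\dots,\kappa n)$ for a constant $\kappa$;
\item in all other cases it is tame.
\end{enumerate}
\end{theorem}

In Sections~\ref{sec:irr}--\ref{sec:five} the level of $\C$ is not I. Thus \emph{every node has a positive neighbor}, possibly itself.

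\subsection{Irregular slots}\label{sec:irr}

Fix a network with $n$ nodes, a scheme of period $p$, an orbit $x$ and an even integer $K\ge2$. We compare $x$ with $x'(t)=x(t+Kp)$, which is an orbit under the same scheme. A node is \emph{up} at time $t$ if it is $1$ in both orbits, and \emph{down} if it is $0$ in both.

Each node $v$ has at most three \emph{critical times}:
\begin{enumerate}
\item the first time at which $x_v=0$;
\item the first time at which $v$ and one of its positive neighbors are both $0$ in $x$;
\item the first firing time $t$ of $v$ with $x_v(t-1)=x_v(t)=1$.
\end{enumerate}
From the second of these on, $v$ stays $0$. An interval of times is \emph{calm} if it contains no critical time of any node.

Fix a calm interval $I$, possibly infinite, and let $J$ be the set of times $s$ with $[s-20p,s+(K+20)p]\subseteq I$. A slot of $v$ is \emph{irregular} if its start $s$ is in $J$ and $x_v(s)\ne x'_v(s)$. Unless another range is given, the statements below concern the values of $x$ at the times of $I$ at distance at least $2p$ from its ends. The margin in the definition of $J$ ensures that every value of $x$ or $x'$ that we use near an irregular slot is of this kind. In proofs we freely move the origin of time.

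A \emph{link} goes from an irregular slot of $u$ to an irregular slot of $v$ with start $s$ if $u$ is a neighbor of $v$ and the first slot contains $s-1$. The link is positive or negative, as $u$ is a positive or a negative neighbor. A \emph{chain} is a sequence of irregular slots, each with a link to the next. If a firing gives different results in the two orbits, it has read different values. So every irregular slot starting at least $p$ steps after $\min J$ has an incoming link. An irregular slot is \emph{deep} if it starts at least $5p$ steps after $\min J$. It then ends a chain of six slots.

We often use the following immediate fact.
\begin{itemize}
\item[(N)] Suppose a negative neighbor of $v$ is $1$ at time $t-1$. If $v$ fires at $t$, or if $v$ is $0$ at $t-1$, then $v$ is $0$ at $t$.
\end{itemize}

\begin{lemma}\label{lem:P}
Let $x_v$ be non-constant on $I$, and let $w$ be a positive neighbor of $v$. Then $w\ne v$, so $v$ is not absorbing. Moreover, from time $0$ to the end of $I$:
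\begin{itemize}
\item[\rm(P)] $v$ and $w$ are never both $0$. If one of them is $0$ at $t-1$ and at $t$, the other does not fire at $t$.
\end{itemize}
\end{lemma}
\begin{proof}
If both were $0$, the second critical time of $v$ would precede $I$, and $v$ would be $0$ throughout $I$. Since $v$ takes the value $0$, we get $w\ne v$. A firing at $t$ as in (P) would make both nodes $0$ at $t$.
\end{proof}

In particular, if exactly one of $v$ and $w$ fires at $t$, then the other is $1$ at $t$. An \emph{anchor} of $v$ is a firing time $a$ of $v$ such that $v$ is up on $a+p\Z$.

\begin{lemma}\label{lem:anchor}
Let $v$ have an irregular slot, and let $w$ be a positive neighbor of $v$ that is not idle.
\begin{enumerate}
\item The node $v$ has an anchor.
\item If $v$ and $w$ follow local clocks, then $\tau_v<\tau_w$, and every firing of $w$ from time $1$ to time $\sup I-p$ gives $1$. Hence $w$ is always up, $w$ is not refractory, and $v$ is up on $S_w-1$.
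\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $S_v=S_w$. By calmness, $v$ was $0$ at some time before $I$. If one of the two nodes is $0$ before a firing, then after it the other is $0$, and the first is $1$ by (P). So $v$ changes state at each firing in $I$. As $K$ is even, $v$ has no irregular slot. Therefore $S_v\ne S_w$.

If there is $t\in S_w\setminus S_v$, then $v$ is $1$ on $t+p\Z$. Otherwise there is $t\in S_v\setminus S_w$, and $w$ is $1$ on $t+p\Z$. If $r$ is the last firing time of $w$ before $t$, then $v$ is $1$ on $r-1+p\Z$. In both cases the start of the corresponding slot of $v$ is an anchor.

Now assume local clocks. If $\tau_w\le\tau_v$, then, as $S_v\ne S_w$, the node $w$ fires within each slot of $v$ at a time other than its start. These slots all have value $1$, a contradiction. So $\tau_v<\tau_w$, and the same argument shows that the slots of $w$ have value $1$.
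\end{proof}

\begin{lemma}\label{lem:R}
Let $v$ have an irregular slot. Suppose that $v$ is refractory or that all nodes follow local clocks. Then each firing of $v$ gives the NOR of its negative neighbors, so incoming links of its slots can be chosen negative. Moreover:
\begin{itemize}
\item[\rm(R)] $v$ is never $1$ on two consecutive slots. Hence $v$ is not up on an irregular slot, nor on the two adjacent slots.
\end{itemize}
\end{lemma}
\begin{proof}
Let $v$ be refractory. If it is $1$, its next firing gives $0$. If it is $0$, its positive neighbors are $1$ by (P). Both claims follow.

Under local clocks, the first claim follows from Lemma~\ref{lem:anchor}(2). If (R) fails, the third critical time $t$ of $v$ precedes $I$. At time $t-1$, the node $v$ and its positive neighbors are $1$, and its negative neighbors are $0$. By (N) and Lemma~\ref{lem:anchor}(2), this situation persists until time $\sup I-p$. Then $v$ has no irregular slot.
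\end{proof}

\begin{lemma}\label{lem:conclude}
\begin{enumerate}
\item Let $K=2$. If no calm interval has a deep slot, then $x(t)=x(t+2p)$ for some $t=O(pn)$.
\item Let $K=\lcm(1,\dots,pn)$, and let $I$ be an infinite calm interval on which $x$ is periodic. If the number of negative links in a chain is bounded, then $x(t)=x(t+Kp)$ on $I$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) There are at most $3n$ critical times, so some interval $[t_0,t_0+50p]$ with $t_0=O(pn)$ is calm. For this interval, $J=[t_0+20p,t_0+28p]$. A disagreement between $x$ and $x'$ at time $t_0+28p$ would lie in a deep slot.

(2) Otherwise, by periodicity, there are arbitrarily late irregular slots, and hence arbitrarily long chains. So some chain of $pn+1$ slots has only positive links. Two of its slots belong to the same node $v$ and have starts that are congruent modulo $p$, say $s$ and $s+kp$. Each link advances the start by at least $1$ and at most $p$, so $1\le k\le pn$.

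A zero is transmitted along the positive links between these two slots, and along all their translates by $p\Z$. The sequence $(x_v(s+ikp))_{i\ge0}$ is therefore non-increasing. Being periodic, it is constant. Since $k$ divides $K$, we obtain $x_v(s)=x'_v(s)$, a contradiction.
\end{proof}

\subsection{Local clocks of length at most seven}

\begin{lemma}\label{lem:seven}
Under local clocks with all $\tau_v\le7$, there is no deep slot.
\end{lemma}
\begin{proof}
Otherwise Lemma~\ref{lem:R} gives a chain of six slots with negative links. By Lemma~\ref{lem:anchor}(2),
\begin{itemize}
\item[$(*)$] each node of the chain is up at least once in any seven consecutive times.
\end{itemize}
If a slot of the chain belongs to $v$ and starts at $s$, then by (R) the node $v$ is not up at any time of $[s-\tau_v,s+2\tau_v-1]$. So $\tau_v\le2$. If $\tau_v=2$, then $(*)$ shows that $v$ is up on its slots $[s-4,s-3]$ and $[s+4,s+5]$.

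\emph{Step 1: the last five slots belong to nodes with $\tau=1$.} Suppose that one of them is a slot $[0,1]$ of a node $v$ with $\tau_v=2$, and let the preceding slot of the chain belong to $u$. Since $v$ fires and is up at $4$, the node $u$ is down at $3$.

If $\tau_u=2$, its irregular slot starts at $-2$ or $-1$. So $u$ is up on $[2,3]$ or on $[3,4]$, a contradiction. If $\tau_u=1$, then $u$ is not up at $-2$, $-1$ or $0$, by (R). It is not up at $1$ or $2$, because $v$ is $1$ on $[0,1]$ in one orbit. It is not up at $-3$, because $v$ is up at $-4$. So $u$ is never up on $[-3,3]$, contrary to $(*)$.

\emph{Step 2: locating the times at which a node is up.} The last five slots are consecutive single times. Write $v_i$ for the node whose slot is $\{i\}$, and let $i$ be one of the three middle times. By (R), $v_i$ is not up at $i-1$, $i$ or $i+1$. It is not up at $i-2$, because the firing of $v_{i-1}$ at $i-1$ gives $1$ in one orbit. It is not up at $i+2$, because $v_{i+1}$ is $1$ at $i+1$ in one orbit.

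Call $i$ \emph{early} if $v_i$ is up at $i-3$, and \emph{late} otherwise. If $i$ is late, then $v_i$ is up at $i-4$ and at $i+3$, by $(*)$. By (N), it is impossible that $v_i$ is up at some time and $v_{i+1}$ is up at the next. So early and late times alternate, and among the three there is an early time followed by a late one. Take them to be $0$ and $1$, and put $v=v_0$. As $v_1$ is up at $4$, the node $v$ is down at $3$. Thus $v$ is never up on $[-2,3]$, and by $(*)$ it is up at $-3$ and at $4$.

\emph{Step 3: a contradiction.} Work in the orbit in which $v$ is $1$ at time $0$. By (R), $v$ is $0$ at $-1$. By Lemma~\ref{lem:R}, some negative neighbor $z$ of $v$ is $1$ at $-2$. The firings of $v$ at $-3$, $0$ and $4$ give $1$, so $z$ is $0$ at $-4$, $-1$ and $3$.

Since $v$ is $1$ at $-3$, fact (N) shows that $z$ does not fire at $-2$. So $z$ fires at $-3$ and at $-1$, and $\tau_z=2$. Its firings at $1$ and $5$ give $0$, by (N). Hence $z$ is $0$ on $[-1,6]$. As $z$ is not constant on $I$, property (P) shows that a positive neighbor of $z$ does not fire at any of the seven times $0,\dots,6$. This is impossible.
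\end{proof}

\subsection{Refractory nodes and period six}

In this subsection and the next, the scheme is fair. Using Lemma~\ref{lem:anchor}(1), choose an anchor for each node that has an irregular slot. The \emph{offset} of an irregular slot is the anchor of its node minus its start, taken in $[0,p-1]$ modulo $p$. The offset is at least the length of the slot.

\begin{lemma}\label{lem:six}
At levels III and IV, under a fair scheme of period $6$, no refractory node has a deep slot.
\end{lemma}
\begin{proof}
At these levels a node that is not constant on $I$ and has a negative neighbor is refractory. So a deep slot of a refractory node ends a chain of five slots, with negative links and refractory nodes, by Lemma~\ref{lem:R}. By (R), the length $\ell$ and the offset $\sigma$ of each of these slots satisfy $\ell+1\le\sigma\le4$.

Consider a link from a slot of $u$ starting at $0$ to a slot of $v$ starting at $g$, so that $1\le g\le\ell$. Use primes for the second slot. As $u$ fires and is up at $\sigma$, the node $v$ is down at $\sigma-1\ge g$. This time lies after the irregular slot of $v$, so
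\begin{equation}\label{eq:six}
4\ge\sigma\ge g+\ell'+1\ge3 .
\end{equation}
The node $v$ fires and is up on $g+\sigma'+6\Z$. By (N), $g+\sigma'\ne\sigma+1$. Also $g+\sigma'\ne5$, since $v$ is not up at $-1$.

If the second slot has an outgoing link, then $\sigma'\in\{3,4\}$. In that case $\sigma=3$ would give $g=1$ and $g+\sigma'\in\{4,5\}$, and both values are excluded. So the first three slots of the chain have offset $4$. The first two links then have $g\ne1$, and hence $g=2$. By \eqref{eq:six} for the first link, the second slot has length $1$. But the second link requires it to have length at least $2$.
\end{proof}

\subsection{Locally positive networks and period five}\label{sec:five}

For plain nodes (R) can fail, and a disagreement can travel along edges of both signs.

\begin{lemma}\label{lem:five}
Let the scheme be fair with period $5$, and let $I$ be an infinite calm interval on which $x$ is periodic. In a chain, no negative link has two links before it and one link after it.
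\end{lemma}
\begin{proof}
We begin with two observations.

(a) \emph{If $[s,e]$ is an irregular slot of $v$, then $v$ is not both up at $s-1$ and down at $e+1$.} Suppose it is. In the orbit where the slot is $1$, the negative neighbors of $v$ are $0$ at $s-1$, and by (N) they are still $0$ at $e$. So some positive neighbor $w$ is $0$ at $e$. By (P), $w$ is $1$ at $e+1$, so it fires at $e+1$. In the other orbit $v$ is $0$ at $e$ and at $e+1$, contrary to (P).

(b) \emph{If a positive link goes from a slot of $u$ to a slot of $v$ starting at $t$, then $v$ is not down at $t-1$, and $u$ is not down at $t$.} Indeed, in one orbit $u$ is $0$ at $t-1$, and then $v$ is $0$ at $t$. Apply (P) at both times.

\emph{The possible negative links.} Consider a negative link from a slot of $u$ starting at $0$ to a slot of $v$ starting at $g$. Let $a,a'\in[0,4]$ be the residues of the anchors of $u$ and $v$. Then $1\le g\le a\le4$. By (N), $v$ is down on $a-1+5\Z$ and $u$ is down on $a'-1+5\Z$. Modulo $5$ we obtain
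\[
a\ne g+1,\qquad a'\notin\{1,\dots,g\},\qquad a'\ne-1,\qquad a'\ne a\pm1 .
\]
The first two conditions hold because $v$ is not down at $g$ and $u$ is not down on $[0,g-1]$. The third holds because the firing of $u$ at $0$ gives $1$ in one orbit. The fourth is (N) for the two anchors. The solutions $(g,a,a')$ are
\[
(1,1,3),\quad(1,3,3),\quad(2,2,0),\quad(1,4,2),\quad(1,3,0),\quad(3,3,0).
\]

The last three do not occur. For $(1,4,2)$, the node $u$ is up at $-1$ and down at $1$, contrary to (a). For $(1,3,0)$, the node $v$ is up at $0$ and down at $2$, again contrary to (a).

For $(3,3,0)$, the slot of $u$ is $[0,2]$, and $u$ is $1$ on $3+5\Z$ and $0$ on $4+5\Z$. Suppose that $x_u(5k)=1$. The negative neighbors of $u$ are $0$ at $5k+2$, because its next firing gives $1$. By (N) they are still $0$ at $5k+4$. By (P) its positive neighbors are $1$ at $5k+4$. So $x_u(5k+5)=1$. The periodic sequence $(x_u(5k))_{k\ge0}$ is thus non-decreasing, hence constant, and the slot is not irregular.

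We name the three remaining kinds of link as follows.
\[
\begin{array}{c|c|c|c}
\text{kind}&(g,a,a')&\text{offset of the slot of }u&\text{offset of the slot of }v\\ \hline
\alpha&(1,1,3)&1&2\\
\beta&(1,3,3)&3&2\\
\gamma&(2,2,0)&2&3
\end{array}
\]

\emph{Links of kind $\alpha$ or $\beta$.} Suppose that the slot of $v$ is $\{1\}$. This is automatic for $\beta$, where $v$ is down at $a-1=2$. For $\alpha$, the node $v$ then fires at $2$ while $u$ is up at $1$, so it is down at $2$ as well. By (b), the slot has no positive outgoing link. A negative one would be of kind $\gamma$, because the offset is $2$; but $\gamma$ requires a slot of length at least $2$. So a link of kind $\beta$ has no successor in a chain. If a link of kind $\alpha$ has a successor, the slot of $v$ is $[1,2]$.

We claim that in this last case the link has no predecessor. No negative link enters a slot of offset $1$, so a predecessor would come from a positive neighbor $w$ of $u$. In one orbit $v$ is $1$ on $[1,3]$. As $u$ is down at $2$, fact (N) shows that $u$ is $0$ on $[2,4]$ in that orbit. By (P), $w$ fires neither at $3$ nor at $4$, and hence neither at $-2$ nor at $-1$. But $u$ is down at $-3$, so $w$ is up at $-3$, and therefore at $-1$. The slot of $w$ containing $-1$ is then not irregular, which proves the claim.

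\emph{Links of kind $\gamma$.} Here $u$ is down at $-1$, so by (b) a predecessor is negative. It enters a slot of offset $2$ and has a successor. So it is of kind $\alpha$, and has no predecessor itself.
\end{proof}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:su} gives strong universality at and above the thresholds. Below them it suffices to prove assertions 1 and 2, since each implies non-universality by Lemma~\ref{lem:nonuniv}.

\emph{Parameter $1$.} The nodes that are not idle are updated in parallel, and the idle ones act as constants. Each rule has the form $[\sum_u w_{uv}x_u\ge\theta_v]$, where $(w_{uv})$ is a symmetric matrix with entries in $\{-1,0,1\}$. Such networks have periods at most $2$ and transients $O(n^2)$ \cite{GO,GFP}. This settles level I, and the periodic mode at levels II--IV. Assume now that the level is not I. By Lemma~\ref{lem:conclude}(1), the absence of deep slots implies tameness.

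\emph{Block sequential schemes.} All $\tau_v$ are equal, so Lemma~\ref{lem:anchor}(2) excludes irregular slots.

\emph{Local clocks, levels II--IV.} For $c\le7$, apply Lemma~\ref{lem:seven}. This also covers fair schemes of period $2$, which are local clocks with $c=2$. At level IV every node with a positive edge is refractory. So Lemmas~\ref{lem:P} and~\ref{lem:anchor}(2) exclude irregular slots for every $c$.

\emph{Fair schemes, levels III and IV, $3\le p\le6$.} Pad the scheme to period $6$. By Lemmas~\ref{lem:P} and~\ref{lem:six}, deep slots belong to nodes of type $(\circ,\sP)$. If this type is not in $\C$, there are no deep slots. If it is, all links into deep slots are positive. A chain has boundedly many slots that are not deep, so Lemma~\ref{lem:conclude}(2) gives the bound in assertion 1.

\emph{Fair schemes, level II, $3\le p\le5$.} Pad the scheme to period $5$. By Lemma~\ref{lem:five}, a chain in the periodic part of an orbit has at most three negative links, and Lemma~\ref{lem:conclude}(2) applies.

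\emph{Level V.} A refractory node is its own only negative neighbor. If it had an irregular slot, it would change state at each firing by Lemma~\ref{lem:R}, which is absurd since $K$ is even. So irregular slots belong to nodes of type $(\circ,\sP)$, all links are positive, and Lemma~\ref{lem:conclude}(2) applies. If $(\circ,\sP)\notin\C$, there are no irregular slots. If all nodes that are not idle follow local clocks, which is the case when $p\le2$, then Lemma~\ref{lem:anchor}(2) excludes positive links. So there are no deep slots.

\emph{Super-polynomial periods.} We use the wire of \cite{RT21}. Take a positive cycle of plain nodes indexed by $\Z/3q\Z$, where node $i$ fires at the times $i$ and $i+1$ modulo $3$. Suppose that node $t$ is the only zero at time $t$. At time $t+1$, nodes $t$ and $t+1$ fire and node $t-1$ does not, so node $t+1$ becomes the only zero. This orbit has period $3q$.

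The disjoint union of these cycles over the primes $q\le r$ has $O(r^2)$ nodes. By the prime number theorem, it has a period of at least $e^{(1+o(1))r}$. Zero pairs change all types to $(\circ,\sM)$ if necessary, and padding gives every $p\ge3$.
\end{proof}

\subsection{Separation of the modes, min-max and majority networks}

\begin{corollary}\label{cor:sep}
Consider the Boolean CSAN family with the rule $\lambda(q,X)=(1-q)\min X$ in which each node has a positive edge. It is strongly universal under periodic schemes, even under fair schemes of period $7$. For every $c$, it is tame and not universal under local clocks of length $c$.
\end{corollary}
\begin{proof}
The set $\{(\ominus,\sP),(\ominus,\sM)\}$ has level IV.
\end{proof}

In a \emph{min-max network}, the alphabet is totally ordered with at least two letters, and each node takes the minimum or the maximum of the states of its neighbors. In a \emph{majority network}, each node takes the state $1$ if more than half of its neighbors are $1$, and the state $0$ otherwise. In both cases the graph is undirected.

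\begin{corollary}\label{cor:maj}
Min-max networks and majority networks are strongly universal under block sequential schemes with $b$ blocks if and only if $b\ge2$.
\end{corollary}
\begin{proof}
For $b=1$, both families have periods at most $2$ \cite{GO,RT21}. For $b=2$, apply Lemma~\ref{lem:wire} to $\Gamma_4$ with plain nodes. The result is a network of NOR nodes, and its graph is bipartite because $L=4$. Complement the states on the side that does not contain the ports of layer $0$. The nodes of that side now compute the OR of their neighbors, and the others compute the AND. This is a min-max network using two letters.

To obtain a majority network we add constant neighbors, as in \cite{GMST}. To a node of degree $k$, attach $k-1$ new triangles, each by one edge. Their nodes are all $0$ for an AND node, and all $1$ for an OR node. The triangles never change under the majority rule, and the majority of the $2k-1$ neighbors is the required function. Padding gives every $b\ge2$.
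\end{proof}

The problem studied in \cite{GMST} asks whether a node that is initially $0$ becomes $1$ after some number of complete rounds. In the simulation above, the port of the gate $(v,q)$ of layer $0$ does so exactly when the simulated node $v$ reaches the state $q$. This is PSPACE-hard to decide, since bounded-degree networks simulate linear-space Turing machines. So that problem is already PSPACE-complete with two blocks.

\section{Perspectives}\label{sec:persp}

\paragraph{The intermediate cases}
In case 1 of Theorem~\ref{thm:main} we control the periods, but we do not bound the transients. In particular, we have not determined the complexity of prediction for locally positive networks under fair schemes of period $3$, $4$ or $5$.

\paragraph{Other rules}
The classification is complete for conjunctive rules, but it does not cover all Boolean CSAN families. Our lower bounds depend on the irreversibility of a positive edge with two zeros. A rule that tests whether all neighbors agree, for example, would need a different argument.

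\paragraph{Degree}
Our simulators have bounded degree, but we did not minimize it. It would be interesting to know the thresholds on graphs of maximum degree $3$.

\end{document}
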